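# Charginos and Neutralinos in the Light of Direct Detection: Exact Bounds on Higgsino Dark Matter for Arbitrary Gaugino Masses

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the constraints that elastic dark matter searches impose on charginos and neutralinos when the gaugino masses $M_1,M_2$ are arbitrary complex numbers. The results are exact in gaugino–Higgsino mixing at the tree level. A phase-independent sum rule relates the Higgs and $Z$ couplings of the lightest neutralino, of mass $m$, to $|\mu|^2-m^2$. In terms of this difference we find the smallest possible $|M_1|$ and $|M_2|$ and the largest possible chargino and neutralino mass splittings, and show that each is attained. We also exclude an interval of Higgsino fractions, blind spots included. For a 1.1 TeV neutralino making up the dark matter, with $\tan\beta\ge2$ and heavy scalars, the LZ limits leave only Higgsino fractions below 0.05 or above 0.98. In the latter case $|M_1|>1.2$ TeV, $|M_2|>1.6$ TeV, and both splittings are below 4 GeV. As the cross-section limit $\sigma$ improves, the general gaugino mass bounds grow only as $\sigma^{-1/4}$, whereas those of the usual benchmark models grow as $\sigma^{-1/2}$.

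## 1 Introduction

The lightest neutralino $\chi$ of the minimal supersymmetric extension of the Standard Model (MSSM) is the target of a large programme of collider and underground searches. If $R$ parity is conserved it can provide some or all of the cold dark matter. Its interactions depend mainly on its Higgsino fraction $p^2$, so one would like to know which compositions and spectra remain possible, with as few assumptions about supersymmetry breaking as one can manage.

Ellis, Falk, Ganis, Olive and Schmitt [1] addressed this question using LEP data, radiatively corrected masses and co-annihilation. They took real, unified gaugino masses, and also examined $M_1=M_2$. A light Higgsino with $p^2>0.81$ and $\Omega_\chi h^2\ge0.1$ survived only for $71\ {\rm GeV}\lesssim m\lesssim m_W$, $\mu<0$ and $1.8<\tan\beta<2.5$. Attention has since moved to the thermal Higgsino near 1.1 TeV, and to lighter Higgsinos that are underabundant or produced non-thermally.

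The leading constraints on their mixing now come from LZ [2]. Martin [3] has converted the LZ limits into lower bounds on gaugino masses and upper bounds on Higgsino mass splittings. His bounds are numerical, include one-loop masses, and apply to real parameters with $M_2=1.8M_1$ or $M_1=3.2M_2$. More recent surveys take $M_2=2M_1>0$ [4] or gravity-mediated models with positive gaugino masses [5]. Phases have been studied in an expansion in inverse gaugino masses [6].

These restrictions matter, because the bino and wino contributions can cancel. Such cancellations have been used to evade direct detection [7] and to interpret the recent LZ high-recoil event [8]. There are also blind spots at which the Higgs coupling vanishes [9]. Martin showed, for real parameters and at leading order in $m_Z$, that the bino–wino cancellation is never perfect for the lightest Higgsino [3]. That observation is the closest precursor of this work. It leaves open how light the gauginos can be, and how large the mixing and splittings can become, once cancellations and phases are allowed.

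We answer these questions with closed formulae. The main results are the sum rule (5), the exact allowed domain (13) of each gaugino mass, the sharp bounds (16) and (18) on the splittings, and the purity gap (24). They require no relation between $M_1$ and $M_2$, no CP conservation, and no expansion in $m_Z$ or $\mu/M_i$. The usual choice of equal-sign gaugino masses turns out to be extremal for the neutral splitting, but not for the charged splitting or for the gaugino masses themselves. The proofs concern the tree-level mass matrices. Radiative corrections are discussed separately in Section 5.

## 2 Implementation of Exact Mixing in the Neutralino Couplings and Masses

We use the freedom to rephase the fields to make $\mu$ and both Higgs expectation values positive. All signs and phases then reside in $M_1$ and $M_2$, so the case usually called $\mu<0$ corresponds to negative gaugino masses. We take $\tan\beta>1$ and define

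$$S=\sin2\beta,\quad C=-\cos2\beta>0,\quad b_1=m_Z\sin\theta_W,\quad b_2=m_W,\quad \Delta=\mu^2-m^2 .$$

Starting from the conventions of [3], we reverse the signs of $\tilde B$ and $\tilde H_u^0$. We then use the Higgsino combinations $\cos\beta\,\tilde H_d^0+\sin\beta\,\tilde H_u^0$ and $\sin\beta\,\tilde H_d^0-\cos\beta\,\tilde H_u^0$. The neutralino and chargino mass matrices become

$$
{\cal M}=\begin{pmatrix}M_1&0&b_1&0\\0&M_2&b_2&0\\b_1&b_2&\mu S&\mu C\\0&0&\mu C&-\mu S\end{pmatrix},\qquad
X=\begin{pmatrix}M_2&\sqrt2m_W\sin\beta\\ \sqrt2m_W\cos\beta&\mu\end{pmatrix}.\tag{1}
$$

The physical masses are their singular values. The last column of ${\cal M}$ has norm $\mu$, so $m\le\mu$. We write $\delta_0=m_{\chi_2}-m$ and $\delta_+=m_{\chi^\pm}-m$.

The lightest neutralino is a unit vector $n=(g_1,g_2,h,f)$ with ${\cal M}n=mn^*$. Setting $B=b_1g_1+b_2g_2$, we define

$$
p^2=|h|^2+|f|^2,\qquad a=C(|f|^2-|h|^2)+2S\,{\rm Re}(hf^*),\qquad Y=-2\,{\rm Re}(hB).\tag{2}
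$$

Here $a=|N_{13}|^2-|N_{14}|^2$ is the usual $Z$ coupling. The quantity $Y=-v\,\partial m/\partial v$, with $v=246$ GeV, determines the scalar coupling to a Standard-Model-like Higgs boson.

The last two rows of the eigenvalue equation do not contain $M_1$ or $M_2$. They give

$$
h=\frac{\mu Sf+mf^*}{\mu C},\qquad B=-\frac{\Delta f}{\mu C}.\tag{3}
$$

If $p^2>0$ then $f\neq0$, and we set $x={\rm Re}(f^2)/|f|^2\in[-1,1]$. Substitution in (2) yields

$$
p^2=|f|^2\,\frac{\mu^2+m^2+2\mu mSx}{\mu^2C^2},\qquad a=\frac{\Delta|f|^2}{\mu^2C},\qquad Y=\frac{2a}{C}(m+\mu Sx).\tag{4}
$$

For real parameters $x=\pm1$, and (4) contains the familiar blind spot $m=\mu S$ [9]. Since $\mu^2+m^2+2\mu mSx=\Delta+2m(m+\mu Sx)$, the phase can be eliminated:

$$
\boxed{\ \Delta\left(p^2-\frac aC\right)=mY.\ }\tag{5}
$$

The inequality $\mu^2+m^2+2\mu mSx\le2\mu^2(1+S)$, applied to (4), also gives

$$
|h|^2\le\frac{1+S}{2}\,p^2,\qquad \frac{\Delta}{\mu^2}\le\frac{2(1+S)}{C}\,\frac{a}{p^2}.\tag{6}
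$$

The first two rows read $M_ig_i=mg_i^*-b_ih$. Taking squared moduli and summing, with $D_i=|M_i|^2-m^2$, we obtain

$$
\sum_iD_i|g_i|^2=m_Z^2|h|^2+mY.\tag{7}
$$

We next impose the condition that $\chi$ be the *lightest* neutralino. From here to the end of Section 3 we assume $m>\mu S$. Section 4 shows that the data enforce this for a Higgsino.

Apply $\|{\cal M}n'\|\ge m\|n'\|$ to the trial vector with $f=1$, $g_i=-\mu C/b_i$ for one value of $i$, and its other entries zero. The result is $D_i\,\mu^2C^2/b_i^2\ge m^2-\mu^2S^2>0$, so both $|M_i|$ exceed $m$. Trial vectors have been used to bound neutralino masses before, for example in [10]. We may now define

$$
\zeta_i=\frac{b_i^2}{D_i},\quad \kappa_i=\zeta_iM_i^*,\quad \zeta=\zeta_1+\zeta_2,\quad \kappa=\kappa_1+\kappa_2,\quad \zeta_0=\frac{\Delta}{m^2-\mu^2S^2}.\tag{8}
$$

For a complex number $z$, let $\hat z$ be the real $2\times2$ matrix representing $z'\mapsto(zz')^*$. It is symmetric and traceless, with $\hat z^2=|z|^2$. Moreover $\hat1=\sigma_3$ and $\sigma_3\hat z\sigma_3=\widehat{z^*}$. Replacing each entry of ${\cal M}$ in this way gives a real symmetric $8\times8$ matrix $\hat{\cal M}$ with eigenvalues $\pm m_{\chi_j}$.

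Take $t>\mu S$ with $t\ne|M_i|$, and eliminate the $g_1,g_2,f$ blocks of $\hat{\cal M}-t$. Using $(\hat z-t)^{-1}=(\hat z+t)/(|z|^2-t^2)$, the Schur complement is $-F(t)$, where

$$
F(t)=G(t)+(t^2-\mu^2)(t+\mu S\sigma_3)^{-1},\qquad G(t)=\sum_ib_i^2\big(\widehat{M_i^*}-t\big)^{-1}.\tag{9}
$$

Let $N(t)$ count the neutralino masses below $t$, and let $k(t)$ count the $|M_i|$ below $t$. Then $\hat{\cal M}-t$ has $4+N(t)$ negative eigenvalues, and the eliminated blocks have $4+k(t)$. Sylvester's law of inertia gives

$$
N(t)=k(t)+\#\{\text{positive eigenvalues of }F(t)\}.\tag{10}
$$

Also, $t$ is a neutralino mass precisely when $F(t)$ is singular.

The eigenvalues of $F(m)$ are $-m(\zeta_0-\zeta)\pm|\kappa+\mu S\zeta_0|$. For $m$ to be the lightest mass, the larger one must vanish. Therefore a number $m>\mu S$ is the lightest neutralino mass **if and only if** $|M_1|,|M_2|>m$ and

$$
\boxed{\ |\kappa+\mu S\zeta_0|=m(\zeta_0-\zeta).\ }\tag{11}
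$$

In particular $0<\zeta\le\zeta_0$. The bino and wino can cancel in $\kappa$, but not in the positive sum $\zeta$. This is what limits every such cancellation.

## 3 Exploration of Consequences for the Chargino and Neutralino Spectrum

We now fix $m$, $\mu$ and $\beta$, with $\mu S<m<\mu$, and let $M_1,M_2$ range over all complex solutions of (11).

We first determine the possible values of $M_2$. Put

$$\nu=\zeta_0-\zeta_2,\qquad K=|\kappa_2+\mu S\zeta_0|,\qquad \phi(z)=\sqrt{b_1^2z+m^2z^2}.$$

Then $|\kappa_1|=\phi(\zeta_1)$ and $0<\zeta_1\le\nu$. The function $\phi(z)-mz$ is increasing, because $(b_1^2+2m^2z)^2>4m^2\phi^2$. Hence (11) and the triangle inequality imply

$$
K\le\phi(\zeta_1)+m(\nu-\zeta_1)\le\phi(\nu).\tag{12}
$$

We square this and use $|\kappa_2|^2=b_2^2\zeta_2+m^2\zeta_2^2$. The terms quadratic in $\zeta_2$ cancel, leaving

$$\zeta_2\left[m_Z^2+2\zeta_0(m^2+\mu S\,{\rm Re}M_2)\right]\le\zeta_0(b_1^2+\Delta).$$

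Now multiply by $D_2$ and complete the square. The same argument applies with the indices exchanged. With $\lambda_1=b_1^2/(b_2^2+\Delta)$ and $\lambda_2=b_2^2/(b_1^2+\Delta)$, we find

$$
\boxed{\ |M_i-\lambda_i\mu S|^2\ge R_i^2\equiv m^2(1+2\lambda_i)+\lambda_i^2\mu^2S^2+\frac{\lambda_im_Z^2}{\zeta_0}.\ }\tag{13}
$$

Thus $|M_i|\ge y_i\equiv R_i-\lambda_i\mu S$, with equality at $M_i=-y_i$. Equivalently, $y_i$ is the positive root of

$$
\frac{y^2-m^2}{\lambda_i}+2\mu Sy-2m^2=\frac{m_Z^2}{\zeta_0}.\tag{14}
$$

The left side is negative at $y=m$, so $y_i>m$.

Condition (13) is also sufficient. The region it defines for $M_2$ is connected and has $|M_2|>m$, and reversing the algebra gives $K^2\le b_1^2\nu+m^2\nu^2$ there. If $\nu$ vanished, we would have $K=\zeta_0|M_2^*+\mu S|=0$, which is impossible since $|M_2|>m>\mu S$. As $\nu\to\zeta_0>0$ at infinity, $\nu$ is positive throughout the region.

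Hence there is a $z_0\in[0,\nu]$ with $\phi(z_0)=K$. The function $|K-\phi(z)|+mz$ equals $mz_0\le m\nu$ at $z_0$ and grows without bound, so it equals $m\nu$ at some $z>0$. Choose $|M_1|$ so that $\zeta_1=z$, and choose its phase so that $\kappa_1$ is antiparallel to $\kappa_2+\mu S\zeta_0$. Then (11) holds.

It is known that one neutralino mass defines a circle in the $M_1$ plane when all other parameters are fixed [11]. Equation (13) describes the entire region swept out by the lightest mass when the other gaugino mass is free.

We turn to the chargino. At fixed $|M_2|=y$, the squared chargino masses sum to $y^2+\mu^2+2m_W^2$. The product of the masses is $|\mu M_2-m_W^2S|$. The lighter mass is therefore largest at $M_2=-y$, where it equals

$$
c(y)=\tfrac12\left[\sqrt{(y+\mu)^2+2m_W^2(1+S)}-\sqrt{(y-\mu)^2+2m_W^2(1-S)}\right].\tag{15}
$$

The derivative $c'(y)$ has the sign of $(y+\mu)/\sqrt{1+S}-(y-\mu)/\sqrt{1-S}$, which is the sign of $\mu\tan\beta-y$. Every real $M_2\le-y_2$ is allowed by (13). The following bound is therefore attained:

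$$
\boxed{\ \delta_+\le c\big(\max\{y_2,\ \mu\tan\beta\}\big)-m.\ }\tag{16}
$$

For the second neutralino, put $\gamma_\pm=|\kappa|\pm m\zeta$. Equation (11) gives

$$
\gamma_+\le\zeta_0(m+\mu S)=\frac{\Delta}{m-\mu S}\equiv\Gamma .\tag{17}
$$

With $L=m_Z^2/\Gamma$, we shall show that

$$
\boxed{\ \delta_0\le\delta_*,\qquad \delta_*(\delta_*+2m+L)=m_Z^2+\Delta,\quad \delta_*>0.\ }\tag{18}
$$

The Cauchy–Schwarz inequality gives $|\kappa|^2\le\zeta\sum_i\zeta_i|M_i|^2=\zeta(m_Z^2+m^2\zeta)$. In other words, $2m\gamma_+\gamma_-\le m_Z^2(\gamma_+-\gamma_-)$. If $\gamma_->0$, this and (17) imply $m_Z^2/\gamma_-\ge2m+L$. The lower eigenvalue of $G(m)$ is $-\gamma_-$, so in all cases

$$G(m)\ge-\frac{m_Z^2}{2m+L}.$$

Take $t>\mu$ with $t\neq|M_i|$. Consider the vectors in $\mathbb R^2$ orthogonal to the positive-eigenvalue eigenvector of each $\widehat{M_i^*}$ with $|M_i|<t$. They form a subspace of dimension at least $2-k(t)$. For a unit vector $e$ in this subspace,

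$$e^TG(t)e=m_Z^2\left\langle\frac1{\omega-t}\right\rangle .$$

The average is over the eigenvalues $\omega=\pm|M_i|$, with non-negative weights summing to one. Only values $\omega<0$ or $\omega>t$ carry weight.

Put $z=1/(\omega-m)$, so that $z<1/(t-m)$. On this range $1/(\omega-t)=z/[1-(t-m)z]$ is increasing and convex. We have just shown that $\langle z\rangle\ge-1/(2m+L)$. Jensen's inequality then gives $e^TG(t)e\ge-m_Z^2/(t+m+L)$, and so

$$
e^TF(t)e\ \ge\ \frac{t^2-\mu^2}{t+\mu S}-\frac{m_Z^2}{t+m+L}
=\frac{(t+m)\left[(t-m)(t+m+L)-m_Z^2-\Delta\right]}{(t+\mu S)(t+m+L)}.\tag{19}
$$

The last step uses $\Delta L=m_Z^2(m-\mu S)$. The right side is negative at $t=\mu$, so $m+\delta_*>\mu$, and it is positive for $t>m+\delta_*$. For such $t$, the matrix $F(t)$ has at least $2-k(t)$ positive eigenvalues. Then (10) gives $N(t)\ge2$, which proves (18).

Equality holds at $M_1=M_2=-(m+L)$ whenever $\delta_*\le L$, as is the case in all our applications. At that point $\kappa<0$, $\gamma_+=\Gamma$ and $\zeta=\Gamma/(2m+L)<\zeta_0$, so (11) is satisfied. For $m<t<m+\delta_*$ we have $k(t)=0$, and one diagonal entry of $F(t)$ equals the negative right side of (19). Hence $N(t)\le1$ there, and $\delta_0=\delta_*$.

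Finally, all these bounds weaken monotonically as $\Delta$ or $S$ increases at fixed $m$:

- In (14), the left side increases with $y$, $\Delta$ and $S$ for $y>m$, while the right side decreases with $\Delta$ and $S$. Thus $y_i$ decreases.
- In (18), $L$ decreases and the right side does not, so $\delta_*$ increases.
- The bound (16) is the maximum of $c(y)-m$ over $y\ge y_2$. This range grows, and $c$ increases with $S$. It also increases with $\mu$ when $y>\mu$, as holds at the maximum.

An upper limit on $\Delta$ may therefore be inserted directly in (14), (16) and (18).

## 4 Updating the Limits on the Higgsino Purity and on $\mu$

Suppose that experiment requires $|Y|\le\bar Y$ and $|a|\le\bar a$. The sum rule (5) then bounds $\Delta$ unless $p^2$ is small. We now show that a small $\Delta$ in turn forces $p^2$ to be close to one.

Assume for the moment that $m>\mu S$, and let $\alpha_i=b_i|g_i|$. The Cauchy–Schwarz inequality, (7) and $\zeta\le\zeta_0$ give

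$$(\alpha_1+\alpha_2)^2\le\zeta_0\,(m_Z^2|h|^2+mY).$$

Equations (3) and (4) give

$$(\alpha_1-\alpha_2)^2\le|B|^2=\frac{\Delta a}{C}=\frac{\Delta Y}{2(m+\mu Sx)}\le\frac{\zeta_0(m+\mu S)Y}{2}\le\zeta_0mY .$$

Since $b_1<b_2$, we have $b_1^2(1-p^2)\le\alpha_1^2+\alpha_2^2$. Adding the two inequalities and using (6), we obtain

$$
b_1^2(1-p^2)\le\zeta_0\left[\frac{1+S}{4}\,m_Z^2\,p^2+mY\right].\tag{20}
$$

We now drop the assumption $m>\mu S$ and define

$$
p_0^2=\frac{\bar a}{C}+\frac{\bar YS^2}{mC^2},\qquad u=\frac{(1+S)\,m_Z^2\,\bar Y}{4mC^2b_1^2},\qquad w=\frac{\bar Y^2}{C^2b_1^2}.\tag{21}
$$

If $p^2>p_0^2$, the sum rule gives

$$
\Delta\le\frac{m\bar Y}{p^2-\bar a/C}<\frac{m^2C^2}{S^2}.\tag{22}
$$

The inequality $\Delta<m^2C^2/S^2$ is precisely the condition $m>\mu S$, so (20) applies. Moreover,

$$\zeta_0=\frac{\Delta}{m^2C^2-\Delta S^2}\le\frac{\bar Y}{mC^2(p^2-p_0^2)}.$$

Inserting this in (20) gives

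$$
(1-p^2)(p^2-p_0^2)\le up^2+w.\tag{23}
$$

This inequality is trivially true for $p^2\le p_0^2$. It therefore holds for a lightest neutralino of any composition.

Suppose that $p_0^2<1$ and $1+p_0^2-u>2\sqrt{p_0^2+w}$. Then (23) excludes the whole interval $p_-^2<p^2<p_+^2$, where

$$
\boxed{\ p_\pm^2=\tfrac12\left[1+p_0^2-u\pm\sqrt{(1+p_0^2-u)^2-4(p_0^2+w)}\right].\ }\tag{24}
$$

Both roots lie between $p_0^2$ and 1. We call a neutralino with $p^2\ge p_+^2$ a Higgsino, so the data replace the conventional purity cut used in [1]. Every such state has $m>\mu S$ and

$$
\Delta\le\bar\Delta\equiv\frac{m\bar Y}{p_+^2-\bar a/C}.\tag{25}
$$

The bounds (14), (16) and (18) then hold with $\Delta=\bar\Delta$. The quantities $p_0^2$, $u$ and $w$ all decrease as $\tan\beta$ increases. Bounds evaluated at one value of $\tan\beta$ therefore hold for all larger values.

Some lower limit on $\tan\beta$ is unavoidable. At $\tan\beta=1$ the fourth state in (1) does not mix, and it has $a=Y=0$ for any gaugino masses.

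## 5 Implications for Higgsino Dark Matter

As in [3,4], we first take the squarks and additional Higgs bosons to be heavy. For $m\gg m_N$, the spin-independent and spin-dependent cross sections are [4,12]

$$
\sigma_{\rm SI}=\frac{m_N^2}{\pi}\left[\frac{f_Nm_NY}{v^2m_{\rm Higgs}^2}\right]^2\simeq8.4\times10^{-48}\,{\rm cm}^2\left(\frac{Y}{\rm GeV}\right)^2,\qquad
\sigma^n_{\rm SD}\simeq3.1\times10^{-38}\,{\rm cm}^2\,a^2 ,\tag{26}
$$

where we use the scalar nucleon matrix element $f_N=0.28$. Let $\xi$ be the fraction of the local dark matter carried by $\chi$. For $m\gtrsim100$ GeV, the LZ limit is approximately $\xi\sigma_{\rm SI}<3\times10^{-47}\,{\rm cm}^2\,(m/{\rm TeV})$ [2,3]. We adopt the rounded inputs

$$
\bar Y=2\ {\rm GeV}\sqrt{\frac{m}{\xi\ {\rm TeV}}},\qquad \bar a=0.02\sqrt{\frac{m}{\xi\ {\rm TeV}}}.\tag{27}
$$

The second is deliberately loose. At 500 GeV it allows $a=0.014$, compared with the LZ limit of about 0.012 quoted in [12]. Other inputs can be substituted directly in (21).

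Table 1 evaluates the formulae with $b_1^2=1856\ {\rm GeV}^2$ and $b_2^2=6460\ {\rm GeV}^2$.

| $m$ | $\xi$ | $\tan\beta\ge$ | excluded $p^2$ | $\bar\Delta$ | $m\bar Y$ | $\lvert M_1\rvert\ge$ | $\lvert M_2\rvert\ge$ | $\delta_0\le$ | $\delta_+\le$ |
|---|---|---|---|---|---|---|---|---|---|
| 1100 | 1 | 2 | 0.046–0.982 | 2437 | 2307 | 1250 | 1650 | 3.6 | 2.3 |
| 1100 | 1 | 10 | 0.024–0.995 | 2371 | 2307 | 1560 | 3020 | 2.0 | 1.1 |
| 500 | 1 | 2 | 0.032–0.981 | 739 | 707 | 700 | 1240 | 4.3 | 3.2 |
| 500 | 1 | 10 | 0.016–0.995 | 721 | 707 | 1020 | 2670 | 1.6 | 0.85 |
| 200 | 0.03 | 2 | 0.23–0.76 | 1529 | 1033 | 240 | 340 | 16 | 10 |
| 200 | 0.03 | 10 | 0.073–0.945 | 1157 | 1033 | 350 | 810 | 6.1 | 3.2 |

*Table 1: Rounded tree-level bounds for arbitrary complex $M_1,M_2$. Masses are in GeV, and $\bar\Delta$ and $m\bar Y$ are in GeV². The excluded interval applies to any lightest neutralino, and the other bounds apply on the Higgsino side of it. The value $\xi=0.03$ is close to the thermal fraction of a 200 GeV Higgsino.*

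There is little room to improve the mass bounds using (27) alone. Consider any solution of (11) with $\Delta=m\bar Y$. By (5) it has $Y\le\bar Y$, and by (4) it has $a\le C\bar Y/[2(m-\mu S)]$. The latter is at most $\bar a$ when $m-\mu S\ge50\,C$ GeV, which holds in every row. Thus the extremal spectra of Section 3 with $\Delta=m\bar Y$ pass both limits. In the first four rows, $m\bar Y$ is within 6% of $\bar\Delta$.

The extrema occur at real gaugino masses, so limits on electric dipole moments cannot remove them. Other information can strengthen individual entries. For example, the point that minimizes $|M_1|$ may have a chargino lighter than $\chi$.

We next compare with the models used in earlier work. If $M_1$ and $M_2$ have a common phase, (17) becomes

$$
\frac{b_1^2}{|M_1|-m}+\frac{b_2^2}{|M_2|-m}\le\frac{\Delta}{m-\mu S}.\tag{28}
$$

For $M_2=1.8M_1$, the inputs of the second row of Table 1 then require $|M_1|\gtrsim2.8$ TeV and $|M_2|\gtrsim5.1$ TeV. The general limits are lower by almost a factor of two.

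The difference grows as the experiments improve. The limits from (28) scale as $1/\Delta\propto\sigma_{\rm SI}^{-1/2}$, and the corresponding maximum of $\delta_+$ scales as $\sigma_{\rm SI}^{1/2}$. In contrast, as $\Delta\to0$ at fixed $m$ and $\beta$, (14) and (16) give

$$
y_1\simeq\frac{Cm\,m_Z\tan\theta_W}{\sqrt\Delta},\qquad y_2\simeq\frac{Cm\,m_Z\cot\theta_W}{\sqrt\Delta},\qquad \delta_+^{\max}\simeq m_W\sin\theta_W\,\frac SC\,\frac{\sqrt\Delta}{m}.\tag{29}
$$

The general gaugino limits therefore scale as $\sigma_{\rm SI}^{-1/4}$, and the largest tree-level chargino splitting as $\sigma_{\rm SI}^{1/4}$.

In [3], the restriction to equal signs was motivated by the small neutral splitting in the cancellation region. The equality case of (18) proves that equal signs do maximize $\delta_0$. At fixed $\tan\beta$, they need not maximize $\delta_+$.

As an illustration involving direct detection only, take $m=200$ GeV, $\xi=1$ and $\tan\beta=5$, so that $\bar\Delta=182\ {\rm GeV}^2$. For any common phase, (28) requires $|M_2|>4.5$ TeV, and (15) then gives $\delta_+<0.95$ GeV. However, (11) also has the solution

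$$\Delta=m\bar Y\simeq179\ {\rm GeV}^2,\qquad M_2=-2100\ {\rm GeV},\qquad M_1\simeq737\ {\rm GeV}.$$

This point satisfies both limits and has $\delta_+=1.34$ GeV. Its neutral splitting, about 10 MeV, is far above the sub-MeV range constrained by inelastic scattering [13].

The spin-independent limit can be weakened by interference with heavy Higgs exchange. The second inequality in (6) bounds $\Delta$ using the $Z$ coupling alone, and is independent of the Higgs spectrum. The results of Section 3 apply with that bound whenever it implies $m>\mu S$.

The $Z$ coupling also suffices to treat the window left open in [1]. Take $m_Z/2\le m\le m_W$, $p^2\ge0.81$, $\tan\beta\ge1.8$ and $\Omega_\chi h^2\ge0.1$, so that $\xi\ge0.83$. LZ is more sensitive in this mass range than at 100 GeV, so (27) gives $a\le0.007$. Since $(1+S)/C\le3.5$, equation (6) yields $\Delta/\mu^2\le0.0605$. The norm of the second row of $X$ bounds the lighter chargino mass:

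$$
m_{\chi^\pm}^2\le\mu^2+2m_W^2\cos^2\beta\le(1.065+0.472)\,m_W^2<(100\ {\rm GeV})^2.\tag{30}
$$

The whole window therefore has a chargino below 100 GeV, within the range searched at LEP [14]. This holds for any gaugino masses and phases, any Higgs spectrum and any production mechanism.

We finally consider radiative corrections. The top–stop loops emphasized in [1,15] add to the Higgsino block $H$ of (1) a symmetric matrix $E$, proportional to $v^2$ when the stops are heavy. Let $\eta$ be its norm, $\psi=(h,f)^T$ and $J=(B,0)^T+E\psi$. The Higgsino rows now read $H\psi=m\psi^*-J$, and the corrected scalar coupling is $Y=-2\,{\rm Re}(\psi^TJ)$.

Write $a=\psi^\dagger T\psi$, with $T$ the real symmetric matrix defined by (2). We have $H^2=\mu^2$ and $TH=-HT$. Hence $\psi^TTH\psi=0$, which gives $ma=\psi^TTJ$. Evaluating $|H\psi|^2$ and $(H\psi)^\dagger T(H\psi)$, we find $\Delta p^2=mY+|J|^2$ and $\Delta a=-J^\dagger TJ$. The second component of $J$ has modulus at most $\eta$, so

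$$
\left|\Delta\left(p^2-\frac aC\right)-mY\right|\le2\eta^2+\frac{2S}{C}\,\eta\,|J|.\tag{31}
$$

The inequality $\zeta\le\zeta_0$ also survives, with $\mu S$ replaced by $|{\cal M}_{44}|$ and $\mu$ by the norm of the last column. This is because ${\cal M}_{33}$ contributes only to the traceless part of $F$.

The remaining statements about loops are estimates. For 10 TeV stops with comparable mixing mass, the formulae of [1,15] give $\eta\sim0.1$ GeV. With $|J|\sim10$ GeV, the right side of (31) is below one percent of $m\bar Y$. The shift in the effective $\mu$ acts roughly like adding $2\eta$ to $\bar Y$. Electroweak loops add about 0.3 GeV to $\delta_+$ [16], and the scattering of a pure Higgsino [17] corresponds to at most a few tenths of a GeV in $Y$. Vertex corrections can be more important near cancellations [18]. Any bound on such extra amplitudes can be added to $\bar Y$, but we have not derived a complete one-loop version of Table 1.

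## 6 Conclusions

We have obtained direct-detection constraints on Higgsino dark matter that hold for all complex gaugino masses and to all orders in tree-level mixing. The sum rule (5) converts limits on scattering into a limit on $\mu^2-m^2$. The condition (11), which expresses that the relic is the lightest neutralino, then fixes the extreme values of both gaugino masses and both mass splittings. The same relations separate gauginos from Higgsinos by a gap that neither phases nor the Higgs-coupling blind spot can fill.

These results extend the analysis of [1], and its successors [3–5], beyond fixed gaugino mass patterns. They show that the largest neutral splitting occurs for equal real gaugino masses. They also show that benchmark limits on the gaugino masses and on the chargino splitting do not hold in general, and they supply the limits that do.

The thermal Higgsino near 1.1 TeV remains viable. For $\tan\beta\ge2$, heavy scalars and the inputs (27), it must be at least 98% pure at the tree level, with both of its partners within 4 GeV. Future limits can be inserted in the same formulae. Asymptotically, doubling the model-independent reach in gaugino mass will take a sixteenfold improvement in cross-section sensitivity, compared with a fourfold improvement in the benchmark models.
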